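\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[bookmarks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\uc}[1]{\lfloor #1\rfloor}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\setenumerate{label={\normalfont (\roman*)},itemsep=0pt}

\title{Short proofs for countably determined ends and graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{infinite graph; end; direction; countably determined; normal tree;
star-decomposition; packing and covering}
\subjclass[2020]{05C63, 05C75, 54D70, 54D65}

\begin{document}

\begin{abstract}
Kurkofka and Melcher characterised when one direction of an infinite graph, or
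all its directions together, can be identified by countably many finite
separators. We give short elementary proofs of their four theorems and of the
resulting descriptions of first and second countable end spaces.

The two theorems on a single direction, including the accompanying
star-decomposition, come from one maximality argument. The two theorems on all
directions come from a packing and covering lemma that does not mention ends:
given any set of connected induced subgraphs with finite neighbourhoods, either
uncountably many of them are pairwise disjoint and non-adjacent, or a countable
vertex set meets them all. This lemma is proved by a short induction, and it
removes the need for tree-decompositions that distinguish ends efficiently.
\end{abstract}

\maketitle

\section{Introduction}

\noindent An \emph{end} of a graph $G$, in the sense of Halin~\cite{Halin}, is an
equivalence class of rays, where rays are equivalent if for each finite
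$X\subseteq V(G)$ they have tails in the same component of $G-X$. For an end
$\omega$ this component is denoted by $C(X,\omega)$. The map
$f_\omega\colon X\mapsto C(X,\omega)$ is a \emph{direction}: it selects a
component of $G-X$ for each finite $X$, and the selected components decrease as
$X$ increases. By a theorem of Diestel and K\"uhn~\cite{DK}, every direction
equals $f_\omega$ for exactly one end~$\omega$.

Kurkofka and Melcher~\cite{KM} asked when countably many selections are enough to
identify a direction. In their terminology, a pair $(X,C)$ with $X\subseteq V(G)$
finite and $C$ a component of $G-X$ is a \emph{directional choice}, and it
\emph{distinguishes} $f$ from $h$ if $f(X)=C\neq h(X)$. A direction is
\emph{countably determined} if countably many choices suffice to distinguish it
from all the other directions. This can fail: attach a new ray to each vertex of
an uncountable clique, and consider the direction of the clique. It certainly
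holds for $f_\omega$ if $\omega$ contains a \emph{directional} ray, that is, a ray
$R$ for which the choices $(X,C(X,\omega))$ with $X$ a finite initial segment of
$R$ already suffice. The first two theorems of~\cite{KM} say that this sufficient
condition is necessary, and describe the obstructions.

\begin{mainthm}[\cite{KM}]\label{T1}
Let $\omega$ be an end of a graph $G$. Then $f_\omega$ is countably determined if
and only if $\omega$ contains a directional ray.
\end{mainthm}

\begin{mainthm}[\cite{KM}]\label{T2}
Let $\omega$ be an end of a graph $G$. Then $f_\omega$ fails to be countably
determined if and only if $G$ contains one of the following:
\begin{itemize}[label=\textbf{--}]
\item an uncountable set of disjoint, pairwise inequivalent rays whose first
vertices dominate~$\omega$;
\item an uncountable set of disjoint double rays, each with one tail in $\omega$,
whose opposite tails lie in pairwise distinct ends other than~$\omega$.
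\end{itemize}
In this case the set can be chosen so that, in some uncountable star-decomposition
of $G$ of finite adhesion, $f_\omega$ lives in the central part and each member of
the set has a tail in a leaf part of its own.
\end{mainthm}

The graph $G$ itself is \emph{countably determined} if a single countable set of
choices distinguishes any two of its directions.\footnote{One may ask for a choice
that distinguishes $f$ from $h$ \emph{or} $h$ from $f$, or for one choice of each
kind. We only ever assume the former and we prove the latter, so both readings are
covered.} This property, too, has a pair of complementary characterisations.

\begin{mainthm}[\cite{KM}]\label{T3}
A connected graph is countably determined if and only if it has a countable normal
tree in which each of its ends has a ray.
\end{mainthm}

\begin{mainthm}[\cite{KM}]\label{T4}
A connected graph fails to be countably determined if and only if it has an
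uncountable star-decomposition of finite adhesion with a direction living in each
leaf part.
\end{mainthm}

The purpose of this note is to prove these four theorems more simply.
In~\cite{KM}, Theorem~\ref{T2} takes three maximal families: two families of rays
to find the obstruction, and afterwards a family of separations to find the
star-decomposition. Theorems~\ref{T3} and~\ref{T4} are reached through the end
space and an intermediate list of three obstructions, which in turn depends on
Theorem~\ref{T2}. For Theorem~\ref{T4} these obstructions are then converted into
a star-decomposition by means of tree-decompositions that distinguish ends
efficiently, whose existence is derived from work of Carmesin, Hamann and
Miraftab~\cite{CHM}.

We make two changes. For Theorems~\ref{T1} and~\ref{T2}, we choose each ray or
double ray \emph{together with} its leaf part. One maximal family of such pairs
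then settles both theorems: if it is uncountable it yields the obstruction and its
star-decomposition, and if it is countable it yields a directional ray. For
Theorems~\ref{T3} and~\ref{T4}, we show that the underlying dichotomy holds for
arbitrary sets of connected induced subgraphs with finite neighbourhoods
(Lemma~\ref{packing}). In this generality it can be proved by induction on the
size of the neighbourhoods. Theorem~\ref{T2}, the intermediate obstructions, the
end space and the results of~\cite{CHM} all drop out of the argument. Apart from
the theorem of Diestel and K\"uhn, which only serves to translate between
directions and ends, the one graph-theoretic result that we use without proof is
the textbook star-comb lemma.

Several ingredients are taken from~\cite{KM}: placing a countable maximal family
inside a normal tree, using a normal ray as the directional ray, applying the
star-comb lemma to a component with infinite neighbourhood, and counting the
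finite neighbourhoods in a countable normal tree. Our families of non-touching
regions are essentially the `golden stars' of that paper, in language adapted
from~\cite{AJKP}. In Lemma~\ref{packing}, the step of deleting a common neighbour
follows the usual proof of the $\Delta$-system lemma, and sorting by the distance
from a fixed vertex is a familiar device, see e.g.~\cite{KKP}. Later work on end
spaces includes their representation by special order trees~\cite{KP} and
characterisations of their covering properties~\cite{CDR}; none of it is needed
here. We know of no earlier statement of Lemma~\ref{packing}, and of no proof of
Theorems~\ref{T1}--\ref{T4} other than the original one.

Section~\ref{sec:prelim} collects definitions and standard facts.
Section~\ref{sec:local} proves Theorems~\ref{T1} and~\ref{T2}, and
Section~\ref{sec:global} proves Theorems~\ref{T3} and~\ref{T4}. Each of these two
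sections closes by recovering the topological form of its results
from~\cite{KM}.

\section{Preliminaries}\label{sec:prelim}

\noindent Undefined terms are as in~\cite{Diestel}. Finite sets count as countable.

\subsection{Regions and ends}

A \emph{region} of $G$ is a non-empty connected induced subgraph $D$ whose
neighbourhood $N(D)\subseteq V(G)\setminus V(D)$ is finite. Thus the regions are
the components of the graphs $G-X$ with $X$ finite. Two subgraphs \emph{touch} if
they share a vertex or are joined by an edge; otherwise they are \emph{apart}. For
every induced subgraph $D$,
\begin{equation}\label{eq:touch}
\text{a connected subgraph that touches $D$ and avoids $N(D)$ is contained in $D$.}
\end{equation}

An end \emph{lives} in a region $D$ if its rays have tails in $D$. We write
$\Omega(D)$ for the set of these ends. The sets $\Omega(D)$ are a base of a
Hausdorff topology on the set of all ends, the \emph{end space} of $G$. A vertex
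$v$ \emph{dominates} an end $\omega$ if there is an infinite fan from $v$ to a ray
in $\omega$. Such a vertex lies in $C(X,\omega)$ for every finite $X$ not
containing it.

\begin{lemma}[Star-comb lemma {\cite[Lemma~8.2.2]{Diestel}}]\label{starcomb}
If $U$ is an infinite vertex set in a connected graph, then this graph contains a
subdivided infinite star with all leaves in $U$, or a ray $Q$ together with
infinitely many disjoint, possibly trivial, $Q$--$U$ paths.
\end{lemma}

\subsection{Normal trees}

Let $T\subseteq G$ be a rooted tree, with its tree-order. It is \emph{normal} if
two of its vertices are comparable whenever they are joined by a path in $G$ with
no inner vertex in $T$. In that case the neighbourhood of each component of $G-T$
is a chain. The \emph{normal rays} of $T$ are its rays that start at the root.
For $t\in T$ we write $\uc{t}$ for the set of vertices $\ge t$, and $S_t$ for the
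finite set of vertices $<t$. The component of $G-S_t$ containing $t$ is denoted
by~$C_t$.

The next two lemmas are well known; see Jung~\cite{Jung} and
\cite[Section~2]{BK}. We include their proofs to keep the whole argument in view.

\begin{lemma}\label{jung}
In a connected graph, every countable vertex set lies in a countable normal tree.
\end{lemma}

\begin{proof}
Given vertices $u_0,u_1,\ldots$, we construct finite normal trees
$T_0\subseteq T_1\subseteq\cdots$ with $u_n\in T_n$, starting from the root $u_0$.
If $u_n\in T_{n-1}$, let $T_n=T_{n-1}$. Otherwise let $K$ be the component of
$G-T_{n-1}$ containing $u_n$, let $s$ be the greatest vertex of the chain $N(K)$,
and obtain $T_n$ by adding an $s$--$u_n$ path $P$ with $P-s\subseteq K$. A path
from a new vertex to another vertex of $T_n$, with no inner vertex in $T_n$, ends
in the chain $N(K)\cup V(P)$. So every $T_n$ is normal, and hence so is their
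union.
\end{proof}

\begin{lemma}\label{normal}
Let $T$ be a normal tree in a graph $G$.
\begin{enumerate}
\item $V(C_t)\cap V(T)=\uc{t}$ for every $t\in T$.
\item Every end of $G$ contains a normal ray of $T$ or lives in a region that
avoids $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Clearly $\uc{t}$ lies in $C_t$. Conversely, follow a path in $C_t$ from $t$.
Successive vertices of $T$ on it are comparable, and a vertex comparable with one
in $\uc{t}$ lies in $\uc{t}\cup S_t$. As the path avoids $S_t$, it meets $T$ only
in~$\uc{t}$.

(ii) Suppose that $T$ meets every region in which the end $\omega$ lives. Then
$\omega$ lives in $C_r$ for the root~$r$. If $\omega$ lives in $C_t$, then
$C(S_t\cup\{t\},\omega)\subseteq C_t-t$ meets $T$. By~(i) it meets $\uc{t'}$ for a
child $t'$ of $t$, so it equals $C_{t'}$. This produces a normal ray $R$ such that
$\omega$ lives in $C_t$ for all $t\in R$.

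Given a finite set $X$, pick $t\in R$ with $\uc{t}\cap X=\emptyset$. The region
$C(X\cup S_t,\omega)$ meets $T$ and lies in both $C_t$ and $C(X,\omega)$. By~(i),
then, $C(X,\omega)$ meets the connected set $\uc{t}$. So it contains $\uc{t}$, and
with it a tail of $R$. Hence $R\in\omega$.
\end{proof}

\subsection{Star-decompositions}

A \emph{star-decomposition} of $G$ is a tree-decomposition over a star. It
consists of a \emph{central part} $Z\subseteq V(G)$ and \emph{leaf parts}
$V_i\subseteq V(G)$, $i\in I$, such that $G=G[Z]\cup\bigcup_i G[V_i]$ and
$V_i\cap V_j\subseteq Z$ for $i\ne j$. It is \emph{uncountable} if $I$ is, and has
\emph{finite adhesion} if all the sets $V_i\cap Z$ are finite. An end, and also
its direction, \emph{lives} in a part if its rays have infinitely many vertices in
that part.

\begin{lemma}\label{stars}
Let $G$ be a graph.
\begin{enumerate}
\item If the regions $D_i$, $i\in I$, are pairwise apart, then the sets
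$V_i=V(D_i)\cup N(D_i)$ are the leaf parts of a star-decomposition of finite
adhesion. The ends in $\Omega(D_i)$ live in $V_i$, and the ends outside
$\bigcup_i\Omega(D_i)$ live in the central part.
\item If an end $\omega_i$ lives in each leaf part $V_i$ of a star-decomposition of
finite adhesion, then the ends $\omega_i$ live in regions $D_i$ that are pairwise
apart.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $Z=V(G)\setminus\bigcup_i V(D_i)$. A ray with only finitely many vertices
in $Z$ has a tail in some~$D_i$.

(ii) The graphs $G[V_i\setminus Z]$ are pairwise apart and have their neighbours
in $V_i\cap Z$. By~\eqref{eq:touch}, the region $D_i=C(V_i\cap Z,\omega_i)$ is
contained in $G[V_i\setminus Z]$.
\end{proof}

\section{Countably determined directions and first countability}\label{sec:local}

\noindent We begin by naming the structures that appear in Theorem~\ref{T2}. The
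term `sun' is from~\cite{KM}.

\begin{definition}[Spokes and suns]
Let $\omega\ne\eta$ be ends. A \emph{spoke} at $\omega$ with \emph{tip} $\eta$ is a
ray in $\eta$ whose first vertex dominates $\omega$, or a double ray with one tail
in $\omega$ and another in $\eta$. A \emph{cap} for this spoke is a region in which
$\eta$ lives but $\omega$ does not.

A \emph{sun} at $\omega$ is a set of disjoint spokes at $\omega$ with distinct
tips, which are either all rays or all double rays. It is \emph{capped} if its
spokes can be given caps, one each, that are pairwise apart.
\end{definition}

\noindent It is immediate from the definition that
\begin{equation}\label{eq:spoke}
\text{a spoke at $\omega$ that avoids a finite set $X$ is contained in $C(X,\omega)$.}
\end{equation}

\begin{lemma}\label{newspoke}
Let $T\subseteq G$ be a normal tree with a normal ray $R$ in the end $\omega$. If
$R$ is not directional, then there are a spoke at $\omega$ and a cap for it that
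both avoid $T$.
\end{lemma}

\begin{proof}
The choices defined by $R$ are the pairs $(S_t,C_t)$ with $t\in R$. So some end
$\eta\neq\omega$ lives in $C_t$ for all $t\in R$. Since $R\notin\eta$, there is a
finite set $X$ such that $C(X,\eta)$ contains only finitely many vertices of $R$.
Adding these to $X$, we may assume that $D=C(X,\eta)$ avoids $R$. In particular,
$\omega$ does not live in~$D$.

Let $K$ be the component of $G-R$ containing $D$. For each $t\in R$ it avoids
$S_t$ and meets $C_t$, so $K\subseteq C_t$. No vertex of $T$ lies above all of
$R$, so $K$ avoids $T$ by Lemma~\ref{normal}(i). Moreover,
$N(K)\subseteq V(R)$ is infinite: otherwise $N(K)\subseteq S_t$ for some $t\in R$,
and then $K=C_t$ would contain $t$.

Add to $K$ every vertex of $N(K)$, each with just one of its edges to $K$, and
apply Lemma~\ref{starcomb} to $N(K)$ in this graph. As the added vertices have
degree~$1$ and lie on $R$, we find in $K$ a vertex that dominates $\omega$ or a ray
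in $\omega$. Since $K$ is connected and contains a ray in $\eta$, it contains a
spoke at $\omega$ with tip $\eta$. The region $D\subseteq K$ is a cap for it.
\end{proof}

\begin{theorem}\label{local}
Let $\omega$ be an end of a graph $G$. These statements are equivalent:
\begin{enumerate}
\item $f_\omega$ is countably determined.
\item Every sun at $\omega$ is countable.
\item Every capped sun at $\omega$ is countable.
\item $\omega$ contains a directional ray.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{T1} and~\ref{T2} from Theorem~\ref{local}]
Theorem~\ref{T1} is (i)$\Leftrightarrow$(iv). The sets in Theorem~\ref{T2} are the
uncountable suns at $\omega$, once we discard from a set of the first kind the at
most one ray that lies in $\omega$. So the equivalence in Theorem~\ref{T2} is
(i)$\Leftrightarrow$(ii). If (i) fails, then so does (iii), and
Lemma~\ref{stars}(i) turns the caps of an uncountable capped sun into the required
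star-decomposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
The implications (iv)$\Rightarrow$(i) and (ii)$\Rightarrow$(iii) are trivial.

(i)$\Rightarrow$(ii) Given countably many finite sets $X_n$, any uncountable sun at
$\omega$ has a spoke that avoids them all. By~\eqref{eq:spoke}, its tip $\eta$
satisfies $f_\eta(X_n)=f_\omega(X_n)$ for all $n$.

(iii)$\Rightarrow$(iv) A ray that is directional in its component of $G$ is
directional in $G$, so we may assume that $G$ is connected. By Zorn's lemma, choose
a maximal set of pairs $(P_i,D_i)$, $i\in I$, where the $P_i$ are disjoint spokes
at $\omega$ and the $D_i$ are caps for them that are pairwise apart. Spokes with
disjoint caps have distinct tips. So the rays among the $P_i$ form a capped sun,
as do the double rays, and $I$ is countable by~(iii).

By Lemma~\ref{jung}, some normal tree $T$ contains all the sets $V(P_i)$ and
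$N(D_i)$, as well as the vertices of some ray in $\omega$. By
Lemma~\ref{normal}(ii) it has a normal ray $R\in\omega$. Suppose that $R$ is not
directional, and let $P$ and $D$ be the spoke and cap given by
Lemma~\ref{newspoke}. For each $i$, the graph $P\cup D$ is connected and avoids
both $P_i$ and $N(D_i)$. By~\eqref{eq:spoke} it lies in $C(N(D_i),\omega)$, which
is a component of $G-N(D_i)$ other than $D_i$. Thus $D$ is apart from every $D_i$,
and $(P,D)$ could be added to our maximal set, a contradiction.
\end{proof}

It remains to translate this into topology. The next lemma, also from~\cite{KM},
is not needed for Theorems~\ref{T1}--\ref{T4}.

\begin{lemma}\label{base}
Let $R\in\omega$ be a directional ray, let $X_n$ consist of its first $n$ vertices,
and let $B_n=C(X_n,\omega)$. Then the sets $\Omega(B_n)$ form a neighbourhood base
at $\omega$.
\end{lemma}

\begin{proof}
Given a finite set $X$, choose $n$ so large that every vertex of $X$ in $B_n$ lies
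in all the $B_m$. Then the tail $R-X_n$ avoids $X$, so it lies in $C(X,\omega)$.
Let $\eta\neq\omega$ live in $B_n$. As $R$ is directional, there is an $m>n$ for
which $D=C(X_m,\eta)$ avoids $B_m$. Since $D\subseteq B_n$, the choice of $n$
ensures that $D$ avoids $X$. As $B_n$ is connected and larger than $D$, the region
$D$ has a neighbour in $X_m\setminus X_n$. This neighbour lies on $R-X_n$, so
$D\subseteq C(X,\omega)$. Hence $\Omega(B_n)\subseteq\Omega(C(X,\omega))$.
\end{proof}

\begin{corollary}[\cite{KM}]
An end $\omega$ has a countable neighbourhood base if and only if $f_\omega$ is
countably determined.
\end{corollary}

\begin{proof}
A countable neighbourhood base can be taken to consist of sets $\Omega(D_n)$. As
the end space is Hausdorff, the choices $(N(D_n),D_n)$ then distinguish $f_\omega$
from all other directions. The converse follows from Theorem~\ref{T1} and
Lemma~\ref{base}.
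\end{proof}

\section{Countably determined graphs and second countability}\label{sec:global}

\noindent Here is the packing and covering lemma behind Theorems~\ref{T3}
and~\ref{T4}.

\begin{lemma}\label{packing}
Let $\cD$ be a set of regions of a graph $G$. If every set of pairwise apart
regions in $\cD$ is countable, then some countable vertex set meets every region
in $\cD$.
\end{lemma}

\begin{proof}
The hypothesis passes to subsets of $\cD$, and the conclusion to countable unions.
So we are free to split $\cD$ into countably many classes and treat them one at a
time. In particular, we may assume that all regions in $\cD$ have the same number
$k$ of neighbours. We use induction on $k$, for all graphs simultaneously. If
$k=0$, then the regions in $\cD$ are components of $G$, so they are pairwise apart
and $\cD$ is countable.

Let $k>0$. Only countably many components of $G$ contain a region from $\cD$.
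Splitting $\cD$ again, we may therefore assume that all its regions have the same
finite distance $d$ from some vertex $r$. If $d=0$, then $\{r\}$ meets them all,
so let $d>0$. Choose a maximal set $\cM\subseteq\cD$ of pairwise apart regions.
It is countable, and hence so is
\[
W=\bigcup_{M\in\cM}N(M).
\]

We claim that every $D\in\cD$ that avoids $W$ has a neighbour in $W$. By
maximality, $D$ touches some $M\in\cM$, possibly $M=D$. Then $D\subseteq M$
by~\eqref{eq:touch}. Some neighbour of $D$ has distance $d-1$ from $r$. It cannot
lie in $M$, which has distance $d$ from $r$. So it lies in $N(M)\subseteq W$, as
claimed.

For $w\in W$, the regions $D\in\cD$ with $w\in N(D)$ are regions of $G-w$ with
$k-1$ neighbours, and two of them are apart in $G-w$ just when they are apart in
$G$. By induction, a countable set $U_w$ meets them all. Now
$W\cup\bigcup_{w\in W}U_w$ is countable and meets every region in $\cD$.
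\end{proof}

\begin{theorem}\label{global}
Let $G$ be a connected graph. These statements are equivalent:
\begin{enumerate}
\item $G$ is countably determined.
\item Every set of pairwise apart regions that each contain a ray is countable.
\item Some countable normal tree $T\subseteq G$ has a normal ray in every end of
$G$.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(iii) By Lemma~\ref{packing}, some countable vertex set meets
every region that contains a ray. By Lemma~\ref{jung} it lies in a countable normal
tree, and by Lemma~\ref{normal}(ii) this tree has a normal ray in every end.

(iii)$\Rightarrow$(i) We use the choices $(S_t,C_t)$ with $t\in T$. Given distinct
ends $\omega$ and $\eta$, with normal rays $R$ and $Q$ respectively, pick a vertex
$t$ on $R$ but not on $Q$. Then $R$ has a tail in $C_t$, while $Q$ avoids $C_t$ by
Lemma~\ref{normal}(i). So $(S_t,C_t)$ distinguishes $f_\omega$ from $f_\eta$.

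(i)$\Rightarrow$(ii) Let $(X_n,B_n)$ be countably many choices witnessing~(i). By
Lemma~\ref{jung}, there is a countable normal tree $T$ that contains every $X_n$
and meets every $B_n$. Let $\Psi$ be the set of ends that contain no normal ray of
$T$. If a region contains a ray, then it meets $T$ or an end from $\Psi$ lives in
it. So (ii) will follow once we show that $\Psi$ is countable.

By Lemma~\ref{normal}(ii), each $\eta\in\Psi$ has a ray in some component $K_\eta$
of $G-T$. Since $K_\eta$ avoids $X_n$, and $B_n$ is connected and has a vertex
outside $K_\eta$,
\[
\eta\text{ lives in }B_n
\quad\Longleftrightarrow\quad K_\eta\subseteq B_n
\quad\Longleftrightarrow\quad N(K_\eta)\text{ meets }B_n .
\]
Hence the map $\eta\mapsto N(K_\eta)$ is injective on $\Psi$. Its values are
finite. Indeed, if the chain $N(K_\eta)$ were infinite, it would lie on a normal
ray, which belongs to an end $\omega\neq\eta$. For every $n$, then, $K_\eta$ would
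have a neighbour in $C(X_n,\omega)$ and so be contained in it, and none of our
choices would tell $f_\eta$ and $f_\omega$ apart. As $V(T)$ has only countably many
finite subsets, $\Psi$ is countable.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T3} and~\ref{T4}]
Every ray in a rooted tree shares a tail with a ray that starts at the root, so
Theorem~\ref{T3} is the equivalence (i)$\Leftrightarrow$(iii) of
Theorem~\ref{global}. By Lemma~\ref{stars}, a star-decomposition as in
Theorem~\ref{T4} exists if and only if (ii) fails, so Theorem~\ref{T4} is
(i)$\Leftrightarrow$(ii).
\end{proof}

Once more, the topological form follows at once.

\begin{corollary}[\cite{KM}]
A connected graph is countably determined if and only if its end space is second
countable, and if and only if its end space is separable.
\end{corollary}

\begin{proof}
Let $T$ be as in Theorem~\ref{global}(iii). The proof of (iii)$\Rightarrow$(i)
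shows that its normal rays are directional, so by Lemma~\ref{base} the sets
$\Omega(C_t)$ with $t\in T$ form a countable base. A space with a countable base is
separable. Finally, separability implies Theorem~\ref{global}(ii), because disjoint
regions that contain rays define disjoint non-empty open sets.
\end{proof}

\end{document}
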